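\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hypertranscendence of Hausdorff Dimension]
{Eigenvalues of Perron-Frobenius Operators and the Hypertranscendence of
Hausdorff Dimension: Continued Fractions, Julia Sets and Schottky Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hausdorff dimension of a nonlinear conformal fractal is computed
numerically because no formula for it is known. We prove that for the standard
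families of examples there is no formula, in the sense of H\"older's theorem on
the Gamma function: the dimension, as a function of the parameter, satisfies no
algebraic differential equation. This holds for continued fraction Cantor sets
with digits $t,t+1,\ldots,t+m-1$, for McMullen's symmetric Schottky groups, and
for the Julia set of $z^2+c$ on each of the intervals $c<-2$, $-3/4<c<1/4$ and
$c>1/4$. In particular it holds for Ruelle's series $1+c^2/(4\log 2)+\cdots$.
We also show that, for every set of at least two continued fraction digits, the
leading eigenvalue $\lambda(s)$ of the Perron-Frobenius operator satisfies no
algebraic differential equation, even with Dirichlet series as coefficients.
The key point is that $\lambda(s)$ has an expansion in exponentials, as
$s\to\infty$, whose exponents increase to a finite limit.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

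This paper is concerned with the question of whether the Hausdorff dimension of
the invariant set of a nonlinear iterated function system (IFS) can be given by
a formula.

Let $\theta_1,\ldots,\theta_m$ be analytic contractions of a compact interval
$H$, with nonvanishing derivatives and disjoint images. Let $\lambda(s)$ be the
spectral radius of the Perron-Frobenius operator
\begin{equation}
\label{1.1}
(L_sf)(x)=\sum_{j=1}^m|\theta_j'(x)|^s f(\theta_j(x)).
\end{equation}
The dimension of the invariant set is the solution of $\lambda(s)=1$. For affine
maps with ratios $r_j$ this is Moran's equation $\sum r_j^s=1$. For nonlinear
maps one turns to approximation, for instance by the methods of McMullen
\cite{McM}, Jenkinson and Pollicott \cite{JP}, Falk and Nussbaum \cite{FN}, or
Pollicott and Vytnova \cite{PV}. The usual examples are Cantor sets of continued
fractions, quadratic Julia sets, and limit sets of Schottky groups. For
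continued fractions with digits $1$ and $2$, more than $17000$ decimals of the
dimension are now known \cite{DL}. Behind this work lies the belief that no
exact formula exists. To our knowledge this has not been proved for any of these
families.

To make the question precise, recall that an analytic function $f$ on an
interval is {\it differentially algebraic} if
$F(x,f(x),f'(x),\ldots,f^{(r)}(x))\equiv0$ for some nonzero polynomial $F$ with
complex coefficients, and {\it hypertranscendental} otherwise. Algebraic,
exponential, hypergeometric, elliptic, modular and Painlev\'e functions are
differentially algebraic. So is every function obtained from them by finitely
many algebraic operations, compositions, inversions and integrations. The
solution of Moran's equation, with ratios that are algebraic functions of a
parameter, is also differentially algebraic.

We shall prove that in each of the three classes of examples the Hausdorff
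dimension is a hypertranscendental function of the parameter
(Theorems~\ref{thm:cf}, \ref{thm:julia} and~\ref{thm:fold}). We also prove that
no individual continued fraction system has a formula for $\lambda(s)$: for
every set of at least two digits, $s\mapsto\lambda(s)$ is hypertranscendental
(Theorem~\ref{thm:lambda}). This includes the Gauss map itself, and it remains
true if the differential equation is allowed to contain the Riemann zeta
function or any other absolutely convergent general Dirichlet series.

Hypertranscendence was first proved by H\"older \cite{Hol} for the Gamma
function. Ostrowski \cite{Ost} proved it for large classes of Dirichlet series.
In dynamics, Ritt \cite{Ritt} and Becker and Bergweiler \cite{BB} determined
which linearizing maps of rational functions are differentially algebraic. Those
proofs start from a functional equation or an explicit convergent series, and
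neither is available for the dimension. Ruelle \cite{Ru} showed that the
dimension of a hyperbolic Julia set is real analytic in the parameter, and found
the first term of its expansion at $z^2$; for further terms see \cite{CDM}. The
possible shapes of the pressure function $\log\lambda(s)$ are studied in
\cite{KQ} and \cite{MP}, and the exponential rate at which it approaches its
asymptote in \cite{Lep}.

The basic idea of our proof is to look at large $s$, far from the value that
gives the dimension. There $L_s$ is dominated by one fixed point, and each orbit
$h$ homoclinic to that point contributes a correction $e^{-s\Delta(h)}$. Let
$\Delta_*$ be the least of the numbers $\Delta(h)$. An orbit which makes two
minimal excursions separated by a long time has $\Delta(h)$ close to
$2\Delta_*$. For affine maps it equals $2\Delta_*$. In our examples the
nonlinearity makes it slightly smaller for infinitely many separation times, so
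the exponents accumulate at $2\Delta_*$ from below. Grigor'ev and Singer
\cite{GS} showed that the exponents of a formal series solution of an algebraic
differential equation cannot accumulate. We need a version of their result for
functions whose expansion is known only up to the accumulation point, and we
obtain it by an argument modelled on Kaplansky's treatment of pseudo-convergent
sequences \cite{Kap}.

A second idea is needed to return to the dimension, which involves $\lambda(s,c)$
only along one curve in the plane of $s$ and the parameter $c$. We show that a
differential equation for this curve must hold for a whole family of curves. It
then gives a partial differential equation for $\log\lambda$, which can be
continued to large $s$ and refuted there. For Cantor sets this step uses the
behavior at infinite parameter. For Ruelle's series it uses the transcendence of
the number $\log2$.

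Our theorems are about functions. They imply that for all but countably many
values of the parameter, the parameter, the dimension and all its derivatives
are algebraically independent numbers. They do not decide whether any particular
dimension, such as that for the digits $1$ and $2$, is irrational.

The paper is organized as follows. Section~\ref{sec:prelim} contains standard
facts and the lemma on accumulating exponents. The main theorems are stated in
Section~\ref{sec:ex}. In Section~\ref{sec:exp} we derive the expansion of the
spectral radius, and in Section~\ref{sec:indep} we deduce the algebraic
independence of its derivatives. Section~\ref{sec:dim} passes from the spectral
radius to the dimension. The proofs are completed in Section~\ref{sec:cantor}
for Cantor sets and in Section~\ref{sec:circle} for quasicircles.

\section{Preliminaries}
\label{sec:prelim}

We use the following standard facts; see \cite{Ost} and \cite{Rub}.
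Differentially algebraic functions are closed under composition and inversion.
An analytic function $f$ is differentially algebraic if and only if the field
$\Q(x,f,f',\ldots)$ has finite transcendence degree over $\Q$, so the polynomial
$F$ can always be chosen with integer coefficients. An equation which holds on a
subinterval holds on the whole interval.

Let $m\ge2$, let $\Sigma=\{1,\ldots,m\}^{\N}$, and let $\sigma$ be the shift.
Fix $\kappa\in(1/2,1)$, and let the distance between two sequences be $\kappa^n$,
where $n$ is the length of their longest common prefix. Let $X$ be the Banach
algebra of complex Lipschitz functions on $\Sigma$. An {\it analytic family} is
a real analytic map $c\mapsto\tau_c\in X$, defined on an open interval $I$, with
each $\tau_c$ real valued. We write $\lambda(s,c)$ for the spectral radius of
\begin{equation}
\label{2.1}
(Lf)(\omega)=\sum_{j=1}^m e^{-s\tau_c(j\omega)}f(j\omega),
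\end{equation}
and $P=\log\lambda$ for the {\it pressure}.

\begin{thm}[see \cite{PP}]
\label{thm:rpf}
The number $\lambda(s,c)$ is a simple isolated eigenvalue of $L$ on $X$, with a
strictly positive eigenfunction, and equals $\lim_n(L^n1)(\omega)^{1/n}$ for
every $\omega$. The function $P$ is real analytic on $\R\times I$, and
$\partial_sP<0$ if $\tau_c>0$.
\end{thm}

Suppose that $\theta_j$ are maps of a compact set $H\subset\C$ into itself whose
$n$-fold compositions have Lipschitz constants $O(\kappa^n)$, and that
$\gamma_j$ are real Lipschitz functions on $H$. Define $\pi:\Sigma\to H$ and
$\tau\in X$ by
\begin{equation}
\label{2.2}
\pi(j\omega)=\theta_j(\pi(\omega)),\qquad
\tau(j\omega)=\gamma_j(\pi(\omega)).
\end{equation}
Then $\lambda$ is also the spectral radius of
$f\mapsto\sum_je^{-s\gamma_j}f\circ\theta_j$ on $C(H)$. If $\theta_j$ and
$\gamma_j$ are real analytic in $(x,c)$ and $\|D\theta_j\|<\kappa$, the implicit
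function theorem in $X$ shows that $\tau$ is an analytic family. The choice
$\gamma_j=-\log|\theta_j'|$ gives \eqref{1.1}. For a conformal IFS with disjoint
images, and for the inverse branches of a hyperbolic polynomial, the Hausdorff
dimension is the zero of the corresponding pressure (Bowen's formula; see
\cite{Ru}).

Let $\D$ be the ring of polynomials in $s$ whose coefficients are series
$\sum_i\alpha_ie^{-\mu_is}$, absolutely convergent for large $s$, with
$\alpha_i\in\C$ and real exponents $\mu_i\to+\infty$. For a scalar or vector
function $f$ of at most exponential growth, put
\begin{equation*}
\ord(f)=\liminf_{s\to+\infty}\big(-s^{-1}\log|f(s)|\big)\in(-\infty,\infty].
\end{equation*}
Then $\ord(fg)\ge\ord(f)+\ord(g)$. Also $\ord(f+g)\ge\min\{\ord(f),\ord(g)\}$,
with equality if the two orders differ. The order of a nonzero element of $\D$
is the least exponent occurring in it.

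The next lemma is the source of all our independence results.

\begin{lem}
\label{lem:key}
Let $a_1<a_2<\cdots$ have a finite limit $a_\infty$. Let $p_k\in\C[s]^N$, and
assume that for every $K$ the vectors $p_k$, $k\ge K$, span $\C(s)^N$ over
$\C(s)$. Let $y(s)\in\C^N$ be defined for large $s$ and satisfy
\begin{equation*}
\ord\Big(y-\sum_{l\le k}e^{-a_ls}p_l\Big)>a_k\qquad\text{for all }k.
\end{equation*}
Then the components of $y$ are algebraically independent over $\D$.
\end{lem}

\begin{proof}
Suppose $F(y)=0$, where $F\in\D[Y_1,\ldots,Y_N]$ is nonzero and has degree $d$.
For $0\le j\le d$ put $w_j=\min_{|\beta|=j}\ord((\partial^\beta F)(y))$. Then
$w_0=\infty$. Also $w_d<\infty$, because the derivatives of order $d$ are
elements of $\D$, not all zero. The affine functions $a\mapsto w_j+ja$ have
distinct slopes, so there is $J\ge1$ such that, for all large $k$,
\begin{equation}
\label{2.3}
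w_J+Ja_k<w_j+ja_k\qquad(j\ne J).
\end{equation}
Choose a partial derivative $G$ of $F$, of order $J-1$, such that
$\ord(\nabla G(y))=w_J$.

Put $y_k=\sum_{l<k}e^{-a_ls}p_l$. Then $y-y_k$ is the sum of $e^{-a_ks}p_k$ and
a function of order greater than $a_k$. Expand $G(y_k)$ by Taylor's formula at
the point $y$. The terms of degree $j\ne1$ have order at least
$w_{J-1+j}+ja_k$, which exceeds $w_J+a_k$ by \eqref{2.3}. Hence, for large $k$,
\begin{equation*}
\ord\big(G(y_k)+e^{-a_ks}\,\nabla G(y)\cdot p_k\big)>w_J+a_k.
\end{equation*}
We have $\ord(\nabla G(y)\cdot p_k)=w_J$ for infinitely many $k$. Otherwise this
order would exceed $w_J$ for a set of vectors $p_k$ forming a basis of
$\C(s)^N$, and Cramer's rule would give $\ord(\nabla G(y))>w_J$. Thus
$\ord(G(y_k))=w_J+a_k$ for infinitely many $k$.

On the other hand $G(y_k)\in\D$, and its order is one of its exponents. So, for
infinitely many $k$,
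\begin{equation}
\label{2.4}
w_J+a_k=\mu+a_{l_1}+\cdots+a_{l_n},\qquad 0\le n\le d,\quad l_i<k,
\end{equation}
where $\mu$ is an exponent occurring in a coefficient of $G$. Since the $a_l$
are bounded, only finitely many $\mu$ are possible. Pass to a subsequence on
which $\mu$ and $n$ are constant and each $l_i$ is either constant or tends to
infinity. Subtracting \eqref{2.4} from its limit gives
\begin{equation*}
a_\infty-a_k=\sum_{i:\ l_i\to\infty}(a_\infty-a_{l_i}).
\end{equation*}
The left side is positive, so the sum is not empty. But each term of the sum is
larger than the left side, since $l_i<k$. This is a contradiction.
\end{proof}

\section{Examples and main results}
\label{sec:ex}

The theorems stated here are proved in Sections~\ref{sec:cantor}
and~\ref{sec:circle}.

\subsection{Continued fraction Cantor sets}
For a set $\B$ of positive numbers with least element $b_1$, consider the maps
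$x\mapsto1/(x+b)$, $b\in\B$, and the operator
\begin{equation}
\label{3.1}
(L_sf)(x)=\sum_{b\in\B}(x+b)^{-2s}f\Big(\frac1{x+b}\Big),
\qquad f\in C[0,1/b_1].
\end{equation}
For finite $\B$ we denote the invariant set by $E(\B)$.

\begin{thm}
\label{thm:lambda}
Let $\B$ be a finite set of at least two positive real numbers, or an infinite
set of positive integers. Let $\lambda(s)$, $s>1/2$, be the spectral radius of
\eqref{3.1}. Then $\lambda,\lambda',\lambda'',\ldots$ are algebraically
independent over $\D$. In particular, $\lambda$ is hypertranscendental.
\end{thm}

It follows that $\lambda(s)$ is not, on any interval, an eigenvalue of a finite
matrix whose entries are differentially algebraic functions of $s$. Thus matrix
approximations such as those of \cite{FN} and \cite{McM} cannot be made exact.

\begin{thm}
\label{thm:cf}
Let $b_1,\ldots,b_m$, $m\ge2$, be distinct real polynomials of the same degree
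$q\ge1$, with positive leading coefficients. Then the function
\begin{equation*}
t\mapsto\dim_HE(\{b_1(t),\ldots,b_m(t)\}),
\end{equation*}
which is analytic for large $t$, is hypertranscendental.
\end{thm}

An example is the family of digit sets $\{t,t+1,\ldots,t+m-1\}$, which at $t=1$
gives the numbers with partial quotients at most $m$.

\subsection{Quadratic Julia sets}
Let $d(c)$ be the Hausdorff dimension of the Julia set $J_c$ of $z^2+c$. For
real $c<-2$ and $c>1/4$ the set $J_c$ is a Cantor set, and for $-3/4<c<1/4$ it
is a quasicircle. By \cite{Ru}, $d$ is analytic on these intervals and
\begin{equation}
\label{3.2}
d(c)=1+\frac{c^2}{4\log2}+O(c^3).
\end{equation}

\begin{thm}
\label{thm:julia}
The function $d$ is hypertranscendental on each of the intervals $(-\infty,-2)$,
$(-3/4,1/4)$ and $(1/4,\infty)$.
\end{thm}

\subsection{Symmetric systems and Schottky groups}

\begin{thm}
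\label{thm:fold}
Let $\Theta$ be a real valued analytic function near $0$ with
$\Theta(0)\Theta'(0)\Theta''(0)\ne0$. For large $t$, let $\delta(t)$ be the
dimension of the invariant set of the two maps $x\mapsto\pm\Theta(x/t)$ of the
interval $|x|\le2|\Theta(0)|$. Then $\delta$ is hypertranscendental.
\end{thm}

Some nonlinearity must be assumed, since for affine $\Theta$ one has
$\delta(t)=\log2/\log(t/|\Theta'(0)|)$.

Theorem~\ref{thm:fold} applies to the groups of \cite{McM} generated by
reflections in three symmetrically placed disjoint geodesics. In the upper half
plane, take the semicircle over $[-\varepsilon,\varepsilon]$, where
$0<\varepsilon<1/\sqrt3$, and its images under the rotation
$R(x)=(x+\sqrt3)/(1-\sqrt3x)$ of order three. The part $\Lambda_0$ of the limit
set in $[-\varepsilon,\varepsilon]$ is the image of
$R(\Lambda_0)\cup R^{-1}(\Lambda_0)$ under $x\mapsto\varepsilon^2/x$, and
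$R^{-1}(\Lambda_0)=-R(\Lambda_0)$. So for small $\varepsilon$ the set
$\varepsilon^{-2}\Lambda_0$ is the invariant set in Theorem~\ref{thm:fold}, with
$\Theta=1/R$ and $t=\varepsilon^{-2}$. Hence the dimension of the limit set is a
hypertranscendental function of $\varepsilon$.

\section{Expansion of the spectral radius for large $s$}
\label{sec:exp}

Let $o=111\cdots\in\Sigma$. An {\it excursion} is a nonempty finite word $h$
whose first and last letters differ from $1$. We write $|h|$ for its length and
$n(h)$ for the number of its letters different from $1$. Its {\it action} with
respect to $\tau\in X$ is
\begin{equation*}
\Delta(h)=\lim_{k\to\infty}\sum_{i=0}^{k+|h|-1}
\big[\tau(\sigma^i(1^kho))-\tau(o)\big].
\end{equation*}
The action is linear in $\tau$. It vanishes on constants and on coboundaries
$u\circ\sigma-u$, $u\in X$. Summing geometric series gives
\begin{gather}
\label{4.1}
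|\Delta(h)|\le C\,n(h)\|\tau\|,\\
\label{4.2}
|\Delta(h1^kh')-\Delta(h)-\Delta(h')|\le C\kappa^k\|\tau\|
\end{gather}
for all excursions $h,h'$ and all $k\ge0$, with $C$ depending only on $\kappa$.
For a family $\tau_c$ we write $\Delta(h,c)$.

We shall make the following assumption on a real function $\tau\in X$.

\medskip
\noindent(H4.1) There is a real $u\in X$ such that
$\varphi=\tau-\tau(o)+u\circ\sigma-u$ is nonnegative, and is strictly positive on
the set $\{\omega_1\ne1\}$.
\medskip

Let $a>0$ be the minimum of $\varphi$ on that set. Then $\Delta(h)\ge a\,n(h)$,
so $\Delta_*:=\inf_h\Delta(h)$ is positive.

\begin{lem}
\label{lem:finite}
Hypothesis (H4.1) is an open condition on real functions $\tau\in X$. If it
holds and $b<2\Delta_*$, then only finitely many excursions have
$\Delta(h)\le b$.
\end{lem}

\begin{proof}
Let $D(\omega)$ be the distance from $\omega$ to $o$. If $\omega_1=1$, then
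$D(\sigma\omega)=D(\omega)/\kappa$. So for small $\epsilon>0$ there is $a'>0$
with $\varphi+\epsilon(D\circ\sigma-D)\ge a'D$. Since
$|g-g(o)|\le\|g\|D$, the function $\tau+g$ satisfies (H4.1) whenever $g$ is real
and $\|g\|<a'$.

If $\Delta(h)\le b$, then $n(h)\le b/a$. By \eqref{4.2}, the lengths of the
blocks of ones in $h$ are bounded as well.
\end{proof}

\begin{thm}
\label{thm:exp}
Let $\tau_c$ be an analytic family such that $\tau_{c_0}$ satisfies (H4.1), and
let $\Delta_*$ be the least action at $c_0$. Define $\eta$ by
\begin{equation*}
\lambda(s,c)=e^{-s\tau_c(o)}(1+\eta(s,c)).
\end{equation*}
Let $\Delta_*\le b<2\Delta_*$ and $\mathcal H_b=\{h:\Delta(h,c_0)\le b\}$. Then,
for all $i,j\ge0$,
\begin{equation}
\label{4.3}
\ord\bigg(\partial_s^i\partial_c^j\Big[\eta(s,c)-\sum_{h\in\mathcal H_b}
e^{-s\Delta(h,c)}\Big]_{c=c_0}\bigg)>b.
\end{equation}
The same holds with $\log(1+\eta)$ in place of $\eta$.
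\end{thm}

\begin{proof}
Take $u$ from (H4.1) at $c_0$ and put
$\varphi_c=\tau_c-\tau_c(o)+u\circ\sigma-u$. Adding a coboundary conjugates the
operator \eqref{2.1}, so the operator associated with $\varphi_c$ has spectral
radius $1+\eta$. For large real $s_0$, we let $(s,c)$ range over the complex
polydisc
\begin{equation}
\label{4.4}
|s-s_0|\le1,\qquad|c-c_0|\le1/s_0.
\end{equation}
All constants below are independent of $s_0$ and of the point in \eqref{4.4}.
The function $\psi=s\varphi_c$ vanishes at $o$ and satisfies
$\|\psi-s_0\varphi_{c_0}\|\le C$.

{\it Step 1: a scalar equation for the eigenvalue.} Write the operator as $A+B$,
where
\begin{equation*}
(Af)(\omega)=e^{-\psi(1\omega)}f(1\omega),\qquad
(Bf)(\omega)=\sum_{j\ge2}e^{-\psi(j\omega)}f(j\omega).
\end{equation*}
Then $\|B\|\le Cs_0e^{-as_0}$. Put $V_k(\omega)=\sum_{i=1}^k\psi(1^i\omega)$ and
$V=\lim V_k$. We have $\|V-V_k\|\le Cs_0\kappa^k$, and $\Re V_k\ge-C$ because
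$\varphi_{c_0}\ge0$. Hence $\|e^{-V}\|\le Cs_0$ and
$\|e^{-V_k}-e^{-V}\|\le Cs_0^2\kappa^k$. Since
$(A^kf)(\omega)=e^{-V_k(\omega)}f(1^k\omega)$, it follows that
\begin{equation*}
\|A^k-\Pi\|\le Cs_0^2\kappa^k,\qquad\text{where }\Pi f=f(o)e^{-V}.
\end{equation*}
Let $r=(1-\kappa)/2$. The series
$Q(\zeta)=\sum_{k\ge0}\zeta^{-k-1}(A^k-\Pi)$ converges for $|\zeta|\ge1-r$, with
norm at most $Cs_0^2$. For $|\zeta|>1$ we have
\begin{equation}
\label{4.5}
(\zeta-A)^{-1}=(\zeta-1)^{-1}\Pi+Q(\zeta).
\end{equation}
For $|\zeta-1|\le r$ and large $s_0$, define
\begin{equation*}
K(\zeta)=\big[B(1-QB)^{-1}e^{-V}\big](o)=\sum_{n\ge1}K_n(\zeta),\qquad
K_n=\big[B(QB)^{n-1}e^{-V}\big](o).
\end{equation*}
Here $|K_n|\le(Cs_0^3e^{-as_0})^n$. By Rouch\'e's theorem, the equation
\begin{equation}
\label{4.6}
\zeta-1=K(\zeta)
\end{equation}
has exactly one solution in $|\zeta-1|<r$. This solution is holomorphic in
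$(s,c)$ and tends to $1$ uniformly as $s_0\to\infty$.

We claim that it equals $1+\eta$ for real $(s,c)$. Put $\zeta=1+\eta$, and let
$f>0$ satisfy $(A+B)f=\zeta f$. Evaluation at $o$ gives
$(\zeta-1)f(o)=(Bf)(o)>0$, so $\zeta>1$. If $\zeta\ge1+r$, then \eqref{4.5} would
give $\|(\zeta-A)^{-1}B\|<1$, which is impossible because
$f=(\zeta-A)^{-1}Bf$. Thus $1<\zeta<1+r$, and \eqref{4.5} yields
\begin{equation*}
f=\frac{(Bf)(o)}{\zeta-1}\,(1-QB)^{-1}e^{-V}.
\end{equation*}
Applying $B$ and evaluating at $o$ gives \eqref{4.6}. This proves the claim, and
extends $\eta$ holomorphically to \eqref{4.4}.

{\it Step 2: expansion of $K$.} From now on $\zeta=1+\eta$. Fix an integer
$n_0\ge2\Delta_*/a$. The terms $K_n$ with $n>n_0$ contribute
$O(e^{-2\Delta_*s_0})$, and $n(h)\le n_0$ for all $h\in\mathcal H_b$.

An excursion with $n(h)=n$ has the form $h=j_11^{k_1}j_2\cdots1^{k_{n-1}}j_n$,
with $j_i\ge2$ and $k_i\ge0$. For $J\subset\{1,\ldots,n-1\}$, cut $h$ into
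$|J|+1$ excursions by deleting the blocks $1^{k_i}$, $i\in J$, and let
$\Delta_J(h,c)$ be the sum of their actions. By the definitions,
\begin{equation*}
\big[BA^{k_{n-1}}B\cdots A^{k_1}Be^{-V}\big](o)
=\sum_{j_1,\ldots,j_n\ge2}e^{-s\Delta(h,c)}.
\end{equation*}
Replacing $A^{k_i}$ by $\Pi$ for $i\in J$ replaces $\Delta$ by $\Delta_J$.
Therefore
\begin{equation}
\label{4.7}
K_n(\zeta)=\sum_{n(h)=n}\zeta^{1-|h|}\sum_J(-1)^{|J|}e^{-s\Delta_J(h,c)}.
\end{equation}
For $n\le n_0$, \eqref{4.1} gives
$s\Delta_J(h,c)=s_0\Delta_J(h,c_0)+O(1)$.

By Lemma~\ref{lem:finite}, we can choose $b'\in(b,2\Delta_*)$ such that no
action at $c_0$ lies in $(b,b')$. If $J\ne\emptyset$, then
$\Delta_J(h,c_0)\ge2\Delta_*$. So every exponential in \eqref{4.7} is
$O(e^{-b's_0})$, except those with $h\in\mathcal H_b$ and $J=\emptyset$.

Suppose that $h\notin\mathcal H_b$ and $2\le n\le n_0$, and let $k_i$ be the
largest of $k_1,\ldots,k_{n-1}$. Pair each $J$ not containing $i$ with
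$J\cup\{i\}$. By \eqref{4.2}, the inner sum in \eqref{4.7} is
$O(s_0\kappa^{k_i}e^{-b's_0})$. The sum of $\kappa^{k_i}|\zeta|^{1-|h|}$ over all
such $h$ is bounded, because $|h|\le n_0(k_i+1)$ and $\zeta\to1$. There are only
finitely many excursions with $n=1$ or in $\mathcal H_b$. Thus \eqref{4.6}
becomes
\begin{equation*}
\eta=\sum_{h\in\mathcal H_b}(1+\eta)^{1-|h|}e^{-s\Delta(h,c)}
+O(s_0e^{-b's_0}).
\end{equation*}
In particular $\eta=O(e^{-\Delta_*s_0})$. We may therefore drop the factors
$(1+\eta)^{1-|h|}$, and also replace $\eta$ by $\log(1+\eta)$ on the left, at the
cost of errors $O(e^{-2\Delta_*s_0})$. Cauchy's estimates at the center of
\eqref{4.4} lose only a power of $s_0$, and give \eqref{4.3}.
\end{proof}

\section{Algebraic independence of the derivatives}
\label{sec:indep}

We first consider a single function $\tau$.

\begin{thm}
\label{thm:one}
Assume that $\tau$ satisfies (H4.1) and that infinitely many excursions have
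$\Delta(h)<2\Delta_*$. Then $\lambda(s)$ and all its derivatives are
algebraically independent over $\D$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:finite}, the actions less than $2\Delta_*$ form a sequence
$a_1<a_2<\cdots$ with limit $2\Delta_*$, and $a_k$ is attained by a finite number
$N_k\ge1$ of excursions. Apply Theorem~\ref{thm:exp} to the constant family.
The vector $y=(\eta,\eta',\ldots,\eta^{(r)})$ has an expansion as in
Lemma~\ref{lem:key}, with $p_k=N_k(1,-a_k,\ldots,(-a_k)^r)$. Any $r+1$ of these
vectors are linearly independent, by Vandermonde's determinant. So the
components of $y$ are algebraically independent over $\D$. The vector
$(\lambda,\ldots,\lambda^{(r)})$ is obtained from $y$ by an affine substitution
which is invertible over $\D$.
\end{proof}

To handle derivatives with respect to the parameter, we need to know how one
sequence of actions approaches $2\Delta_*$. For an analytic family satisfying
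(H4.1) at $c_0$, consider the following hypothesis.

\medskip
\noindent(H5.1) There are excursions $h_k$, a real analytic function $\rho(c)$
near $c_0$, and a real analytic function $\Phi(c,u)$ near $(c_0,0)$, such that
\begin{equation*}
\Delta(h_k,c)=\Phi(c,\rho(c)^k)
\end{equation*}
for large $k$ and $c$ near $c_0$. Moreover $0<\rho(c_0)<1$, $\rho'(c_0)\ne0$,
$\Phi(c_0,0)=2\Delta_*$, and $\partial_u\Phi(c_0,0)<0$.
\medskip

We call the pressure $P$ {\it free} if, for uncountably many $c_0$, the functions
\begin{equation*}
s\mapsto\partial_s^i\partial_c^jP(s,c_0),\qquad i,j\ge0,
\end{equation*}
are algebraically independent over $\C(s)$. Since $P$ is analytic on
$\R\times I$, this property is not affected when $\tau_c$ is replaced by
$-\tau_c$, that is, when $s$ is replaced by $-s$.

\begin{thm}
\label{thm:two}
If (H4.1) and (H5.1) hold at uncountably many points $c_0$, then $P$ is free.
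\end{thm}

\begin{proof}
The functions $\Delta(h,\cdot)$ are analytic and countable in number. After
discarding countably many $c_0$, we may assume that two of them which agree at
$c_0$ are identical. By (H5.1), the numbers $\Delta(h_k,c_0)$ tend to $2\Delta_*$
from below. Define $a_l$ and $N_l$ at $c_0$ as in the previous proof.

Fix $r$, and let $y(s)$ be the vector of the derivatives
$\partial_s^i\partial_c^j\log(1+\eta)$ at $(s,c_0)$, for $0\le i,j\le r$. By
Theorem~\ref{thm:exp}, it has an expansion as in Lemma~\ref{lem:key}, with the
polynomial vectors
\begin{equation*}
p_l(s)=N_le^{a_ls}\Big(\partial_s^i\partial_c^je^{-s\Delta(h,c)}
\big|_{c=c_0}\Big)_{i,j},
\end{equation*}
where $h$ is any excursion with $\Delta(h,c_0)=a_l$. Since
$P=\log(1+\eta)-s\tau_c(o)$, it remains to check the spanning hypothesis of
Lemma~\ref{lem:key}. It is enough to check it for the numerical vectors
$p_l(1)$.

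If it fails, there is a nonzero operator
$T=\sum d_{ij}\partial_s^i\partial_c^j$ with constant coefficients such that
$Te^{-s\Delta(h_k,c)}$ vanishes at $(1,c_0)$ for all large $k$. Let $J$ be the
largest $j$ that occurs in $T$, and put $q(x)=\sum_id_{iJ}(-x)^i\ne0$. On
functions of $c$ and $u=\rho(c)^k$, the total derivative in $c$ acts as
$\partial_c+k(\rho'/\rho)u\partial_u$. Hence
\begin{equation}
\label{5.1}
0=\sum_{j=0}^Jk^jG_j(\rho(c_0)^k)\qquad\text{for all large }k,
\end{equation}
where the $G_j(u)$ are analytic near $0$ and independent of $k$, and
\begin{equation*}
G_J(u)=\Big(\frac{\rho'(c_0)}{\rho(c_0)}\Big)^J(u\partial_u)^J
\Big[q(\Phi(c_0,u))\,e^{-\Phi(c_0,u)}\Big].
\end{equation*}
Neither $q(x)e^{-x}$ nor $\Phi(c_0,\cdot)$ is constant, so $G_J\not\equiv0$. Let
$n$ be the least order of vanishing of the $G_j$ at $0$. The right side of
\eqref{5.1} is then $\rho(c_0)^{kn}(R(k)+o(1))$ for a nonzero polynomial $R$,
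which is a contradiction.
\end{proof}

\section{From the spectral radius to the dimension}
\label{sec:dim}

Suppose that $P$ is free, and fix $\nu\in\{0,1\}$. Using subscripts for partial
derivatives, define
\begin{equation}
\label{6.1}
E=(s-\nu)P_s-P,\qquad S_0=s,\qquad
S_{n+1}=\partial_cS_n-\frac{(s-\nu)P_c}{E}\,\partial_sS_n.
\end{equation}
Thus $S_n$ is the $n$th derivative of $s$ with respect to $c$ along the level
curves of $P/(s-\nu)$. The graph of the dimension is one of these curves. More
precisely, if $P(\delta(c),c)=0$, $\delta(c)\ne\nu$ and $P_s\ne0$, then
$E=(s-\nu)P_s\ne0$ on the graph of $\delta$, and
\begin{equation}
\label{6.2}
\delta^{(n)}(c)=S_n(\delta(c),c).
\end{equation}

\begin{lem}
\label{lem:level}
Let $P$ be free and let $F$ be a nonzero polynomial. Then
$F(c,S_0,\ldots,S_r)$ does not vanish identically on any nonempty open subset of
$\{E\ne0\}\subset\R\times I$.
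\end{lem}

\begin{proof}
By induction, for $n\ge1$,
\begin{equation*}
S_n=-\frac{s-\nu}{E}\,\partial_c^nP+R_n,
\end{equation*}
where $R_n$ is a polynomial in $s$, $1/E$ and the derivatives
$\partial_s^i\partial_c^jP$ with $j<n$. Choose $c_0$ as in the definition of
freeness, such that $F(c_0,\cdot)$ is not the zero polynomial. On the line
$c=c_0$, the function $S_n$ is transcendental over the field generated over
$\C(s)$ by the derivatives with $j<n$, and this field contains
$S_0,\ldots,S_{n-1}$. So $S_0,\ldots,S_r$ are algebraically independent over
$\C$ on this line, and $F(c_0,S_0,\ldots,S_r)\not\equiv0$. For large $N$ the
function $E^NF(c,S_0,\ldots,S_r)$ is analytic on the connected set $\R\times I$,
and the lemma follows.
\end{proof}

To prove that the dimension is hypertranscendental, it now suffices to show that
an equation valid on one level curve is valid on an open set. The next theorem
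does this for families which degenerate at infinity. We call the parameter $t$.

\begin{thm}
\label{thm:deg}
Let $P$ be free on $\R\times(t_0,\infty)$, with $P_s<0$. Assume that for small
$s$ and large $t$,
\begin{equation}
\label{6.3}
P(s,t)=p(s,1/t)-\alpha s\log t,
\end{equation}
where $\alpha>0$, $p$ is analytic near $(0,0)$, and $p(0,0)>0$. Then the zero
$\delta(t)$ of $P(\cdot,t)$, defined for large $t$, is hypertranscendental.
\end{thm}

\begin{proof}
By \eqref{6.3}, $\delta(t)\sim p(0,0)/(\alpha\log t)$. Take $\nu=0$ and put
$\epsilon=1/t$. The logarithm disappears from \eqref{6.1}, because
\begin{equation*}
E=sp_s-p,\qquad P_t=-\epsilon^2p_\epsilon-\alpha s\epsilon,\qquad
\partial_t=-\epsilon^2\partial_\epsilon.
\end{equation*}
As $E(0,0)\ne0$, each $S_n$ is analytic in $(s,\epsilon)$ near $(0,0)$.

Suppose that $F(t,\delta,\ldots,\delta^{(r)})=0$ with $F\ne0$. For large $N$, the
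function $G=\epsilon^NF(1/\epsilon,S_0,\ldots,S_r)$ is analytic near $(0,0)$, and
$G(\delta(t),1/t)=0$ by \eqref{6.2}. By Lemma~\ref{lem:level}, $G\not\equiv0$.
So $G=\epsilon^j(G_0(s)+O(\epsilon))$ for some $j$ and some analytic
$G_0\not\equiv0$. It follows that $G_0(\delta(t))=O(1/t)$. This is impossible,
since $|G_0(\delta(t))|$ is bounded below by a negative power of $\log t$.
\end{proof}

\section{Proofs of the main results: The case of Cantor sets}
\label{sec:cantor}

Let $H$ be a compact interval or disc, and let $\theta_j$, $\gamma_j$ and $\tau$
be as in \eqref{2.2}, with real analytic data. Let $x_*$ be the fixed point of
$\theta_1$. We assume that $\theta_1\circ\theta_1$ is holomorphic near $x_*$,
with derivative $\rho\in(0,1)$ at $x_*$. Define
\begin{equation}
\label{7.1}
W(x)=\sum_{k\ge0}\big[\gamma_1(\theta_1^kx)-\gamma_1(x_*)\big],\qquad
\varphi_j=\gamma_j-\gamma_1(x_*)+W\circ\theta_j-W,
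\end{equation}
so that $\varphi_1=0$. For $e\in\{0,1\}$, put
\begin{equation*}
w_e=\lim_{k\to\infty}\rho^{-k}\big(\theta_1^{2k+e}\theta_2x_*-x_*\big).
\end{equation*}
This limit exists by Koenigs' linearization theorem.

\begin{lem}
\label{lem:ifs}
Assume that
\begin{itemize}
\item[(i)] $\varphi_j>0$ on $H$ and $\varphi_j(x_*)\ge\varphi_2(x_*)$, for all
$j\ge2$;
\item[(ii)] $D\varphi_2(x_*)w_e<0$ for some $e\in\{0,1\}$.
\end{itemize}
Then $\tau$ satisfies the hypotheses of Theorem~\ref{thm:one}. If the data depend
analytically on $c$, with $\|D\theta_j\|<\kappa$, then (H5.1) holds at every
$c_0$ at which (i) and (ii) hold and $\rho'(c_0)\ne0$.

When $H$ is an interval, (ii) holds provided that $\theta_1'<0$ on $H$,
$\theta_2x_*\ne x_*$ and $\varphi_2'(x_*)\ne0$.
\end{lem}

\begin{proof}
Hypothesis (H4.1) holds with $u=-W\circ\pi$, since then
$\varphi(j\omega)=\varphi_j(\pi(\omega))$. The last letter $j$ of an excursion
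contributes $\varphi_j(x_*)$ to its action, so $\Delta_*=\varphi_2(x_*)$. Let
$\chi$ be the inverse of the Koenigs coordinate of $\theta_1^2$, with
$\chi(0)=x_*$ and $\chi'(0)=1$. For $h_k=2\,1^{2k+e}\,2$ and large $k$,
\begin{equation*}
\Delta(h_k)=\varphi_2(x_*)+\varphi_2(\theta_1^{2k+e}\theta_2x_*)=\Phi(\rho^k),
\qquad\Phi(u):=\varphi_2(x_*)+\varphi_2(\chi(uw_e)).
\end{equation*}
Here $\Phi(0)=2\Delta_*$, and $\Phi'(0)<0$ by (ii). All these objects depend
analytically on the parameter, if there is one. This proves the first two
assertions. In the last assertion, $w_0\ne0$ because $\theta_1$ is injective, and
$w_1=\theta_1'(x_*)w_0$ has the opposite sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Write the digits as $b_1<b_2<\cdots$, and suppose first that there are finitely
many. We have $\theta_j(x)=1/(x+b_j)$ and $\gamma_j(x)=2\log(x+b_j)$.
Compositions of two maps have Lipschitz constant at most $(1+b_1^2)^{-2}$ on
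$[0,\infty)$ (see \cite[Lemma~6.2]{FN}), so \eqref{2.2} applies with $\kappa$
close to $1$. Using $x_*(x_*+b_1)=1$, one checks that
\begin{equation*}
W(x)=2\log\frac{x+b_1+x_*}{b_1+2x_*}
\end{equation*}
satisfies $W-W\circ\theta_1=\gamma_1-\gamma_1(x_*)$ and $W(x_*)=0$. It is
therefore the function in \eqref{7.1}, and
\begin{equation}
\label{7.2}
\varphi_j(x)=2\log\Big(1+\frac{b_j-b_1}{x+b_1+x_*}\Big).
\end{equation}
For $j\ge2$ these functions are positive, increase with $j$, and have negative
derivatives. Also $\theta_1'<0$ and $\theta_2x_*<x_*$. The result follows from
Lemma~\ref{lem:ifs} and Theorem~\ref{thm:one}.

Now let $\B\subset\N$ be infinite. For $s>1/2$ the spectral radius is again an
analytic function of $s$ and an eigenvalue with a strictly positive Lipschitz
eigenfunction; see \cite{May} and \cite{MU}. We repeat Step~1 of the proof of
Theorem~\ref{thm:exp} in the space of bounded Lipschitz functions on $\N^{\N}$,
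with $\psi(j\omega)=s\varphi_j(\pi(\omega))$. By \eqref{7.2}, the derivatives
$\varphi_j'$ are uniformly bounded and $\varphi_j\ge2\log b_j-C$. So the bound on
$\|B\|$ remains valid, and Step~1 goes through. Choose $m\ge2$ such that
$\varphi_j\ge2\varphi_2(x_*)+1$ for all $j>m$. The part of $B$ coming from these
$j$ has norm $O(s_0e^{-(2\varphi_2(x_*)+1)s_0})$. Removing it changes $K(\zeta)$
by $O(e^{-2\varphi_2(x_*)s_0})$. By Step~2, $\eta$ therefore has the same
expansion \eqref{4.3} as for the digits $b_1,\ldots,b_m$, and the proof of
Theorem~\ref{thm:one} applies.
\end{proof}

\begin{remark}
For $\B=\{1,2\}$, and also for $\B=\N$, we have $x_*=(\sqrt5-1)/2$, and the
expansion begins
\begin{equation*}
\lambda(s)=x_*^{2s}\Big[1+\big(1+1/\sqrt5\big)^{-2s}+\cdots\Big].
\end{equation*}
The exponents in the bracket accumulate at $4\log(1+1/\sqrt5)$.
\end{remark}

In each of the next three proofs, $\rho$ is a positive analytic function of $t$
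which tends to $0$ as $t\to\infty$. Hence $\rho'\ne0$ outside a countable set.
By Lemma~\ref{lem:ifs} and Theorems~\ref{thm:two} and~\ref{thm:deg}, it suffices
to verify \eqref{6.3}, and to verify (i) and (ii) for large $t$ for one of the
two choices $\pm\gamma_j$. Formula \eqref{6.3} follows from
Theorem~\ref{thm:rpf} whenever $\theta_j$ and $\gamma_j-\alpha\log t$ are
analytic in $1/t$ at $0$; in that case $p(0,0)=\log m$.

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
Number the polynomials so that $b_1(t)<\cdots<b_m(t)$ for large $t$. Their
differences are then bounded below, so the images of $[0,1/b_1(t)]$ are disjoint
and Bowen's formula applies. We work on $H=[0,1]$. Conditions (i) and (ii) were
checked after \eqref{7.2}. The functions $\theta_j$ and $\gamma_j-2q\log t$ are
analytic in $1/t$ at $0$, so \eqref{6.3} holds with $\alpha=2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
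Let $\theta_1$ be the decreasing one of the two maps, so that
$\theta_2=-\theta_1$. For large $t$ the images are disjoint and do not contain
$0$. We have $\gamma_1=\gamma_2=\log t-\log|\Theta'(x/t)|$, so \eqref{6.3} holds
with $\alpha=1$. By \eqref{7.1},
\begin{equation*}
W'(x)=-\frac1t\Big(\frac{\Theta''(0)}{\Theta'(0)}+O(1/t)\Big),
\end{equation*}
which has constant sign on $H$. Hence neither
\begin{equation*}
\varphi_2=W(-\theta_1)-W(\theta_1)\qquad\text{nor}\qquad
\varphi_2'=-\big(W'(-\theta_1)+W'(\theta_1)\big)\theta_1'
\end{equation*}
vanishes on $H$. After replacing $\gamma_j$ by $-\gamma_j$ if necessary,
$\varphi_2>0$. Finally $\theta_2x_*=-x_*\ne x_*$. So (i) and (ii) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:julia} for $c<-2$ and $c>1/4$]
We may use $t=\sqrt{|c|}$ as the parameter. For $c<0$, in the coordinate $x=z/t$,
the inverse branches of $z^2+c$ are $\pm\sqrt{1+x/t}$, and
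Theorem~\ref{thm:fold} applies.

For $c>0$, in the coordinate $x=z/(it)$, the inverse branches are
$\pm\theta(x)$, where $\theta(x)=\sqrt{1-ix/t}$. The operator \eqref{1.1}
preserves the functions with $f(-\bar x)=f(x)$, which include the constants, and
for such functions $f(-\theta(x))=f(\overline{\theta(x)})$. So the pressure is
that of the system
\begin{equation*}
\theta_1=\bar\theta,\qquad\theta_2=\theta,\qquad
\gamma_1=\gamma_2=\log|2t\theta|
\end{equation*}
on the disc $H=\{|x-1|\le1/2\}$, and \eqref{6.3} holds with $\alpha=1$. The map
$\theta_1$ is antiholomorphic, so $\theta_1^2$ is holomorphic and
$\rho=|\theta'(x_*)|^2\sim1/(4t^2)$.

We verify (i) and (ii) for $-\gamma_j$. With errors measured in $C^1(H)$, we have
$\theta(x)=1-ix/(2t)+O(t^{-2})$ and $W(x)=-\Im(x-x_*)/(2t)+O(t^{-2})$. Therefore
\begin{equation*}
\varphi_2=W\circ\theta-W\circ\bar\theta=\frac{\Re x}{2t^2}+O(t^{-3}),
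\end{equation*}
which gives (i). Next, $x_*=1+i/(2t)+O(t^{-2})$, so
\begin{equation*}
\theta_2x_*-x_*=\bar x_*-x_*=-\frac it+O(t^{-2}),\qquad
\theta_1\theta_2x_*-x_*=-\frac1{2t^2}+O(t^{-3}).
\end{equation*}
Since $(\theta_1^2)''/(\theta_1^2)'=O(1/t)$, the Koenigs coordinate of
$\theta_1^2$ has derivative $1+O(1/t)$ on $H$. Thus
$w_1=-1/(2t^2)+O(t^{-3})$, and
$D\varphi_2(x_*)w_1=-1/(4t^4)+O(t^{-5})<0$. This gives (ii).
\end{proof}

\section{Proofs of the main results: The case of quasicircles}
\label{sec:circle}

It remains to prove Theorem~\ref{thm:julia} on $(-3/4,1/4)$, and for this it is
enough to consider small real $c$. In this section $P(s,c)$ is the logarithm of
the spectral radius of
\begin{equation}
\label{8.1}
(L_sf)(z)=\sum_{y^2+c=z}|2y|^{-s}f(y),\qquad f\in C(J_c).
\end{equation}

\begin{lem}
\label{lem:free}
The pressure $P$ is free on every small interval around $c=0$.
\end{lem}

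\begin{proof}
Let $\iota_c$ be the conjugacy from the unit circle to $J_c$. It depends
holomorphically on $c$, and satisfies $\iota_0(w)=w$ and
$\iota_c(w^2)=\iota_c(w)^2+c$. It is odd, and for real $c$ it commutes with
complex conjugation. We use this symmetry to code the upper half of $J_c$. Take
$m=2$, define $x:\Sigma\to[0,1/2]$ by
\begin{equation*}
x(1\omega)=x(\omega)/2,\qquad x(2\omega)=(1-x(\omega))/2,
\end{equation*}
and put $z(\omega)=\iota_c(e^{2\pi ix(\omega)})$. Let $\theta(z)=\sqrt{z-c}$ be
the branch near the closed upper unit semicircle with $\theta(1)$ close to $1$.
Then
\begin{equation*}
z(1\omega)=\theta(z(\omega)),\qquad z(2\omega)=-\overline{\theta(z(\omega))}.
\end{equation*}
The functions $\tau_c=\log|2z|$ form an analytic family. Its pressure is $P$, as
one sees by applying \eqref{8.1} to functions with $f(\bar z)=f(z)$. We shall
verify (H4.1) and (H5.1) for all small $c>0$.

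The family $\hat\tau_c=(\tau_c-\log2)/c$ is analytic at $c=0$. We denote its
actions by $\hat\Delta=\Delta/c$. If $\iota_c(w)=w(1+c\psi(w)+O(c^2))$, then
$\hat\tau_0=\Re\psi$ and $\psi(w)=\psi(w^2)-\psi(w)-w^{-2}$. Hence $\hat\tau_0$
differs by a coboundary from $-\cos4\pi x$, and so by a coboundary and a constant
from
\begin{equation*}
g(x)=1-\cos2\pi x.
\end{equation*}
This function is increasing on $[0,1/2]$, vanishes at $x(o)=0$, and is at least
$1$ when $\omega_1=2$. So $\hat\tau_0$ satisfies (H4.1). By
Lemma~\ref{lem:finite}, so does $\tau_c$ for small $c>0$.

Next we find the least action. Read from right to left, the word $\cdots11h$
visits points $x_1=1/2$, $x_2=1/4$, $x_3,\ldots$, with $x_i\ge2^{-i}$, and
$\hat\Delta(h,0)=\sum_ig(x_i)$. For $h=2$ and $h=22$ we have $x_i=2^{-i}$ for
all $i$, so these two excursions have the same action for every $c$. For any
other $h$, the first index with $x_i\ne2^{-i}$ satisfies $i\ge3$ and
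$x_i\ge3/8$. Hence
\begin{equation*}
\hat\Delta(h,0)\ge\hat\Delta(2,0)+g(3/8)-g(1/8)=\hat\Delta(2,0)+\sqrt2.
\end{equation*}
Since $\hat\Delta(h,0)\ge n(h)$, \eqref{4.1} gives
$\hat\Delta(h,c)=(1+O(c))\hat\Delta(h,0)$, uniformly in $h$. Therefore
$\Delta_*=\Delta(2,c)$ for small $c>0$.

Let $\beta=z(o)=(1+\sqrt{1-4c})/2$ and $\rho=\theta'(\beta)=1/(2\beta)$. Then
$0<\rho<1$ and $\rho'\ne0$. Put $W(z)=\sum_{i\ge1}\log|\theta^i(z)/\beta|$, so
that $\Delta(2,c)=W(-\beta)$. For $h_k=2\,1^k\,2$ and $z_k=\theta^k(-\beta)$,
\begin{equation*}
\Delta(h_k,c)=W(-\beta)-W(z_k)+\log|\theta(z_k)/\beta|
+W\big(-\overline{\theta(z_k)}\big).
\end{equation*}
By Koenigs' theorem, $z_k=\chi_c(\rho^kw(c))$ for large $k$, where $\chi_c$ and
$w(c)$ are analytic, $\chi_c(0)=\beta$, $\chi_0=\exp$ and $w(0)=i\pi$. Hence
$\Delta(h_k,c)=\Phi(c,\rho^k)$, where $\Phi$ is real analytic near $(0,0)$,
$\Phi(c,0)=2W(-\beta)$ and $\Phi(0,u)=0$.

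The function $\hat\Phi=\Phi/c$ is therefore analytic, and
\begin{equation*}
\hat\Phi(0,u)=\sum_{i\ge1}\Big[g(2^{-i})-g(2^{-i-1}u)
+g\big(2^{-i}(1-u/2)\big)\Big],
\end{equation*}
because both sides are analytic and equal $\hat\Delta(h_k,0)$ at $u=2^{-k}$. It
follows that $\partial_u\hat\Phi(0,0)=-\sum_i2^{-i-1}g'(2^{-i})<0$. So
$\partial_u\Phi(c,0)<0$ for small $c>0$, and (H5.1) holds.
Theorem~\ref{thm:two} completes the proof.
\end{proof}

There is no degeneration to exploit at $c=0$. We use instead the arithmetic of
the Taylor coefficients.

\begin{lem}
\label{lem:rational}
We have $P(s,c)=(1-s)\log2+p(s,c)$, where the Taylor series of $p$ with respect
to $c$ belongs to $c\,\Q[s][[c]]$.
\end{lem}

\begin{proof}
Write $L_s=2^{1-s}T$, so that $(Tf)(z)$ is the average of $|y|^{-s}f(y)$ over the
two preimages $y$ of $z$. If $z=e^{r+i\vartheta}$ and $y=e^{r'+i\vartheta'}$,
then
\begin{equation*}
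2r'=r-\sum_{n\ge1}\frac{c^n}ne^{-nr}\cos n\vartheta,\qquad
2\vartheta'\equiv\vartheta+\sum_{n\ge1}\frac{c^n}ne^{-nr}\sin n\vartheta
\pmod{2\pi}.
\end{equation*}
The average of $\cos n\vartheta'$ vanishes for odd $n$. Hence $T$ acts on formal
power series in $r$ and $c$ with coefficients in
$\mathcal A=\Q[s][\cos\vartheta]$. Order the monomials $r^ic^j$ first by $i+j$
and then by $j$. For $q\in\mathcal A$,
\begin{equation*}
T(r^ic^jq)=2^{-i}r^ic^j\,Uq+\text{later monomials},
\end{equation*}
where $U\cos2n\vartheta=\cos n\vartheta$ and $U\cos(2n+1)\vartheta=0$. The
operator $U$ fixes the constants, and each cosine polynomial of mean zero is
annihilated by a power of $U$. So $1-2^{-i}U$ is invertible on $\mathcal A$ for
$i\ge1$, and $\mathcal A=\Q[s]\oplus(1-U)\mathcal A$.

We can now solve $Tf=\Lambda f$ with $f=\sum f_{ij}r^ic^j$,
$f_{ij}\in\mathcal A$, $f_{00}=1$, and $\Lambda=1+\sum_{j\ge1}\Lambda_jc^j$,
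$\Lambda_j\in\Q[s]$. Indeed, comparing coefficients of $r^ic^j$ prescribes
$(1-2^{-i}U)f_{ij}$ if $i\ge1$, and $(1-U)f_{0j}+\Lambda_j$ if $i=0$, in terms of
coefficients already found.

Fix a real $s$, and let $f^{[N]}$ and $\Lambda^{[N]}$ be the truncations at total
degree $N$. On $J_c$ we have $r=O(c)$. So $f^{[N]}=1+O(c)$ is positive there, and
\begin{equation*}
\big(\Lambda^{[N]}-C|c|^{N+1}\big)f^{[N]}\le Tf^{[N]}
\le\big(\Lambda^{[N]}+C|c|^{N+1}\big)f^{[N]}\quad\text{on }J_c.
\end{equation*}
Since $T$ is a positive operator, these inequalities can be iterated, as in
\cite[Lemma~2.2]{FN}. They show that the spectral radius of $T$ is
$\Lambda^{[N]}+O(|c|^{N+1})$. Thus the Taylor series of $p$ is $\log\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:julia} for $-3/4<c<1/4$]
Suppose that $F(c,d,\ldots,d^{(r)})=0$, where $F\ne0$ has integer coefficients.
Take $\nu=1$ in \eqref{6.1}. The number $\log2$ disappears, because
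$E=(s-1)p_s-p$ and $P_c=p_c$. Put $\xi=s-1$. By Lemma~\ref{lem:rational}, for
large $N$ the function
\begin{equation*}
G(\xi,c)=E^NF(c,S_0,\ldots,S_r)
\end{equation*}
is analytic near $(0,0)$ and has Taylor series in $\Q[[\xi,c]]$. By \eqref{3.2},
$d(c)\ne1$ for small $c\ne0$, so \eqref{6.2} gives $G(d(c)-1,c)=0$.

Let $Z$ be an indeterminate. The equation $D=Z\,p(1+D,c)$ has a unique solution
$D(Z,c)\in c\,\Q[Z][[c]]$. Since $P(d(c),c)=0$, the Taylor series of $d(c)-1$ is
$D(1/\log2,c)$. Each coefficient of the series $G(D(Z,c),c)\in\Q[Z][[c]]$ is
therefore a rational polynomial which vanishes at $1/\log2$. This number is
transcendental, by the Hermite-Lindemann theorem. Hence
\begin{equation*}
G(D(Z,c),c)=0
\end{equation*}
identically in $Z$. In the same way, \eqref{3.2} gives $D(Z,c)=Zc^2/4+O(c^3)$.

Thus the series $D(n,c)$, $n\in\N$, are infinitely many distinct roots of
$G(\cdot,c)$ in $c\,\Q[[c]]$. A nonzero element of $\Q[[\xi,c]]$ has only finitely
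many such roots, as one sees by dividing by a power of $c$ and applying the
Weierstrass preparation theorem. So $G$ vanishes identically near $(0,0)$. This
contradicts Lemmas~\ref{lem:level} and~\ref{lem:free}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P.-G. Becker and W. Bergweiler, Hypertranscendency of conjugacies in
complex dynamics, {\it Math. Ann.} 301 (1995), 463--468.

\bibitem{CDM} P. Collet, R. Dobbertin and P. Moussa, Multifractal analysis of
nearly circular Julia set and thermodynamical formalism, {\it Ann. Inst. H.
Poincar\'e Phys. Th\'eor.} 56 (1992), 91--122.

\bibitem{DL} R. De Leo, Rigorous computation of norm exponents of real and
complex self-projective IFS, with applications to circle packings, continued
fractions and the Levitt--Yoccoz gaskets, arXiv:2611.36932.

\bibitem{FN} R. S. Falk and R. D. Nussbaum, $C^m$ eigenfunctions of
Perron-Frobenius operators and a new approach to numerical computation of
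Hausdorff dimension: applications in $\R^1$, {\it J. Fractal Geom.} 5 (2018),
279--337.

\bibitem{GS} D. Yu. Grigor'ev and M. F. Singer, Solving ordinary differential
equations in terms of series with real exponents, {\it Trans. Amer. Math. Soc.}
327 (1991), 329--351.

\bibitem{Hol} O. H\"older, Ueber die Eigenschaft der Gammafunction keiner
algebraischen Differentialgleichung zu gen\"ugen, {\it Math. Ann.} 28 (1887),
1--13.

\bibitem{JP} O. Jenkinson and M. Pollicott, Rigorous effective bounds on the
Hausdorff dimension of continued fraction Cantor sets: a hundred decimal digits
for the dimension of $E_2$, {\it Adv. Math.} 325 (2018), 87--115.

\bibitem{Kap} I. Kaplansky, Maximal fields with valuations, {\it Duke Math. J.} 9
(1942), 303--321.

\bibitem{KQ} T. Kucherenko and A. Quas, Flexibility of the pressure function,
{\it Comm. Math. Phys.} 395 (2022), 1431--1461.

\bibitem{Lep} R. Leplaideur, On the speed of convergence of the pressure function
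at zero temperature, arXiv:2501.10932.

\bibitem{MP} L. Ma and M. Pollicott, Rigidity of pressures of H\"older potentials
and the fitting of analytic functions via them, arXiv:2210.16794.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, {\it Graph Directed Markov Systems:
Geometry and Dynamics of Limit Sets}, Cambridge University Press, 2003.

\bibitem{May} D. H. Mayer, On the thermodynamic formalism for the Gauss map, {\it
Comm. Math. Phys.} 130 (1990), 311--333.

\bibitem{McM} C. T. McMullen, Hausdorff dimension and conformal dynamics, III:
Computation of dimension, {\it Amer. J. Math.} 120 (1998), 691--721.

\bibitem{Ost} A. Ostrowski, \"Uber Dirichletsche Reihen und algebraische
Differentialgleichungen, {\it Math. Z.} 8 (1920), 241--298. English translation:
arXiv:2211.02088.

\bibitem{PP} W. Parry and M. Pollicott, {\it Zeta Functions and the Periodic
Orbit Structure of Hyperbolic Dynamics}, Ast\'erisque 187--188, 1990.

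\bibitem{PV} M. Pollicott and P. Vytnova, Hausdorff dimension estimates applied
to Lagrange and Markov spectra, Zaremba theory, and limit sets of Fuchsian
groups, {\it Trans. Amer. Math. Soc. Ser. B} 9 (2022), 1102--1159.

\bibitem{Ritt} J. F. Ritt, Transcendental transcendency of certain functions of
Poincar\'e, {\it Math. Ann.} 95 (1926), 671--682.

\bibitem{Rub} L. A. Rubel, A survey of transcendentally transcendental functions,
{\it Amer. Math. Monthly} 96 (1989), 777--788.

\bibitem{Ru} D. Ruelle, Repellers for real analytic maps, {\it Ergodic Theory
Dynam. Systems} 2 (1982), 99--107.

\end{thebibliography}

\end{document}
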